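\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dbar}{\bar{\partial}}

\begin{document}
\title{Cauchy's inequalities and a theorem of Catlin and Zelditch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Much of the asymptotic geometry of a positive line bundle $L\to M$ is governed by the density of states of its powers $L^{\otimes N}$. The leading term of this function was found by Tian \cite{T}. Its complete expansion was obtained by Catlin \cite{C} and Zelditch \cite{Z} from the parametrix of Boutet de Monvel and Sj\"ostrand \cite{B.S}. Later proofs use heat kernels and resolvents \cite{D.L.M}\cite{M.M}, the construction of an approximate reproducing kernel \cite{B.B.S}\cite{H.K.S.X}\cite{H.S}, or the inversion of the Gram matrix of a basis containing peak sections \cite{L.L}. This note gives a short proof whose only ingredients are Taylor's formula, Cauchy's inequalities and H\"ormander's $L^2$-estimate. The statement is that of \cite[Theorem 1]{Z}:

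\begin{theo}\label{MAIN}
Let $(L,h)$ be a positive hermitian holomorphic line bundle on a compact complex manifold $M$ of complex dimension $n$, with curvature form $\omega$. Give $H^0(M,L^{\otimes N})$ the $L^2$ inner product defined by $h_N=h^{\otimes N}$ and $dV=\omega^n/n!$, and for an orthonormal basis $\{S_i\}$ put
$$B_N(x)=\sum_i |S_i(x)|^2_{h_N}.$$
There are functions $a_j\in C^\infty(M)$, with $a_0=1$, such that for all integers $R,k\ge 0$ and $N\ge1$,
$$\Big\|B_N-\sum_{j<R}a_jN^{n-j}\Big\|_{C^k(M)}\le C_{R,k}\,N^{n-R}.$$
\end{theo}

Here the curvature is normalized by $\omega=\frac{\sqrt{-1}}{2\pi}\partial\dbar\varphi$, where $|e_L|_h^2=e^{-\varphi}$ for a local holomorphic frame $e_L$.

As in \cite{Z}, two consequences follow. For large $N$ the $S_i$ have no common zero, so they define a map $\iota_N$ from $M$ to projective space. The first consequence concerns the pull-back $h_{FS,N}$ of the standard metric of $O(1)$, and allows any volume form.

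\begin{cor}\label{DIST}
If the inner product is defined by $J\,dV$, with $J$ smooth and positive, then Theorem \ref{MAIN} holds with $a_0=1/J$. In particular $h_N/h_{FS,N}=N^n/J+O(N^{n-1})$.
\end{cor}

The second is Tian's approximation theorem, with all derivatives.

\begin{cor}\label{TIAN}
For every $k$, $\ \|\frac1N\iota_N^*\omega_{FS}-\omega\|_{C^k}=O(N^{-2})$.
\end{cor}

The proof runs as follows. Put $\ep=N^{-1/2}$, magnify a neighborhood of $x$ by $1/\ep$, and let $K$ be the infinite matrix of Taylor coefficients of the Bergman kernel at $(x,x)$. By Cauchy's inequalities each entry of $K$ is bounded (\S2). Pairing the kernel with cut-off monomials (\S3) gives, entry by entry and to any order in $\ep$,
$$K= I-\ep\, G^{(1)}K-\ep^2G^{(2)}K-\cdots,$$
where each $G^{(j)}$ is independent of $N$ and has finitely many non-zero entries in each row. Substituting this relation into itself turns the bound $K=O(1)$ into a complete expansion (\S4). The corner entry of $K$ is $N^{-n}B_N(x)$, and the other entries give the derivatives of $B_N$.

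The closest earlier arguments are those of Lu \cite{L}, Liu--Lu \cite{L.L} and Hezari--Kelleher--Seto--Xu \cite{H.K.S.X}, and several ideas are taken from them and their predecessors. Peak sections are due to Tian, and the use of rotation invariance to show their near-orthogonality goes back to \cite{T}\cite{R}. That the jets of the Bergman kernel are entries of an inverse Gram matrix is the basis of \cite{L}\cite{L.L}. The passage from expansions of the jets to a $C^k$ expansion is in \cite{L.L}. The expansion of the rescaled weight and its parity are used in \cite{H.K.S.X}, and we apply H\"ormander's estimate as in \cite{B.B.S}.

The simplification comes from bounding the true kernel first and only then using the linear equation it satisfies. In \cite{L}\cite{L.L} one builds a basis of $H^0(M,L^{\otimes N})$ with prescribed jets and estimates the inverse of its Gram matrix block by block. In \cite{B.B.S}\cite{H.K.S.X}\cite{H.S} one builds an approximate kernel, proves that it is locally reproducing, and compares it with the true one. Here neither a special basis nor an approximate kernel is built, and no matrix norm is estimated. We also need no Bochner coordinates, shrinking cut-offs, almost analytic extensions or stationary phase, and no remainder is ever differentiated. Several of the works cited also describe the kernel off the diagonal, which we do not discuss.

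\section{From sections to Taylor coefficients}

In this section we express $B_N$ through a matrix $K$ and show that the entries of $K$ are bounded.

\subsection{Rescaled coordinates}

Let $U$ be a coordinate ball, relatively compact in a chart over which $L$ has a holomorphic frame $e_L$, and write $|e_L|^2_h=e^{-\varphi}$. Finitely many such balls cover $M$, so it is enough to work on one of them.

By the Gram--Schmidt process there is an invertible matrix $A_x$, smooth in $x\in\bar U$, such that the Levi form of $\varphi$ at $x$ takes the value $\pi|w|^2$ on $A_xw$. We use $w\mapsto x+A_xw$ as coordinates centered at $x$. Taylor's formula gives
$$\varphi(x+A_xw)=2\,{\rm Re}\,q_x(w)+\phi_x(w),\qquad \phi_x(w)=\pi|w|^2+O(|w|^3),$$
where $q_x$ is a holomorphic polynomial of degree at most $2$. The holomorphic frame $e_x=e^{q_x}e_L$ satisfies $|e_x|_h^2=e^{-\phi_x}$. Also $dV=v_x(w)\,dw$, where $dw$ is Lebesgue measure and $v_x(0)=1$. The functions $\phi_x(w)$ and $v_x(w)$ are smooth in $(x,w)$. Fix $r>0$ so small that, for all $x\in\bar U$, these objects are defined near the ball $|w|\le r$ and satisfy on it
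\begin{equation}\label{PINCH}
3|w|^2\le\phi_x(w)\le4|w|^2,\qquad v_x(w)\ge\tfrac12 .
\end{equation}

Put $\ep=N^{-1/2}$ and $w=\ep u$. For $|\ep u|\le r$ set
$$\Phi(u)=\ep^{-2}\phi_x(\ep u),\qquad W(u)=e^{-\Phi(u)}v_x(\ep u).$$
To a section $s$ of $L^{\otimes N}$ we associate the function $\hat s$ defined by $s=N^{n/2}\,\hat s(u)\,e_x^{\otimes N}$. Then $|s|^2_{h_N}dV=|\hat s|^2W\,du$, so by (\ref{PINCH})
\begin{equation}\label{NORM}
\int_{|\ep u|\le r}|\hat s|^2e^{-4|u|^2}du\le2\|s\|^2 .
\end{equation}

From now on, constants may depend on $U$, on multi-indices and on orders of expansion, but never on $x\in U$, $N$, $u$ or $s$. We write $O(\ep^\infty)$ for a quantity which is $O(\ep^m)$ for every $m$. Inner products are linear in the first variable.

\subsection{The matrix $K$}

The monomials $\psi_\alpha(u)=(\pi^{|\alpha|}/\alpha!)^{1/2}u^\alpha$ are orthonormal in $L^2(\C^n,e^{-\pi|u|^2}du)$. If $s$ is holomorphic near $x$, define its Taylor coefficients by $\hat s=\sum_\alpha c_\alpha(s)\psi_\alpha$. Put
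$$K_{\alpha\beta}=\sum_ic_\alpha(S_i)\,\overline{c_\beta(S_i)} .$$
For $u$ near $0$ we then have
\begin{equation}\label{JET}
N^{-n}B_N(x+\ep A_xu)=e^{-\Phi(u)}\sum_{\alpha,\beta}K_{\alpha\beta}\,\psi_\alpha(u)\overline{\psi_\beta(u)} .
\end{equation}
In particular $N^{-n}B_N(x)=K_{00}$.

\begin{prop}\label{CAUCHY}
If $s$ is an $L^2$ section which is holomorphic in $|w|<r/2$, then $|c_\alpha(s)|\le C_\alpha\|s\|$. Consequently $|K_{\alpha\beta}|\le C_\alpha C_\beta$.
\end{prop}

\noindent{\bf Proof}: Since $\ep\le1$, the function $\hat s$ is holomorphic in the fixed ball $|u|<r/2$, on which the monomials are orthogonal. By (\ref{NORM}),
$$|c_\alpha(s)|^2\int_{|u|<r/2}|\psi_\alpha|^2du\le\int_{|u|<r/2}|\hat s|^2du\le2e^{r^2}\|s\|^2 .$$
Now $K_{\alpha\alpha}$ is the squared norm of the functional $c_\alpha$ on $H^0(M,L^{\otimes N})$, and $|K_{\alpha\beta}|^2\le K_{\alpha\alpha}K_{\beta\beta}$. \qed

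\subsection{The weight}

\begin{prop}\label{WEIGHT}
There are polynomials $p_j$ in $(u,\bar u)$ of degree at most $3j$, with coefficients smooth in $x$ and independent of $N$, such that $p_0=1$, $p_j(-u)=(-1)^jp_j(u)$, and for every $m$
$$\Big|W-e^{-\pi|u|^2}\sum_{j<m}\ep^jp_j\Big|\le C_m\,\ep^m(1+|u|)^{3m}e^{-3|u|^2}\qquad(|\ep u|\le r).$$
\end{prop}

\noindent{\bf Proof}: Regard $\ep$ as a real variable with $|\ep u|\le r$. In terms of the real Hessian $\phi_x''$,
$$\Phi=\int_0^1(1-t)\,\phi_x''(t\ep u)[u,u]\,dt .$$
Thus $\Phi$ is smooth across $\ep=0$, where it equals $\pi|u|^2$. Moreover $\partial_\ep^j\Phi=O(|u|^{j+2})$ and $\partial_\ep^j[v_x(\ep u)]=O(|u|^j)$. At $\ep=0$ these derivatives are homogeneous polynomials of degrees $j+2$ and $j$, smooth in $x$. Since $\Phi\ge3|u|^2$, and $j+2\le3j$ for $j\ge1$, the chain rule gives
$$|\partial_\ep^mW|\le C_m(1+|u|)^{3m}e^{-3|u|^2}.$$
Now apply Taylor's formula in $\ep$. The parity of $p_j$ holds because $W$ is unchanged by $(\ep,u)\mapsto(-\ep,-u)$. \qed

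\section{Peak sections and the $\dbar$-estimate}

Fix a smooth radial function $\chi(w)$ with $0\le\chi\le1$, equal to $1$ for $|w|\le r/2$ and supported in $|w|<r$. Let $\sigma_\alpha$ be the smooth section of $L^{\otimes N}$ which vanishes outside $|w|<r$ and satisfies
$$\hat\sigma_\alpha(u)=\chi(\ep u)\,\psi_\alpha(u).$$
We need two facts about $\sigma_\alpha$, one local and one global. The local one involves the matrices
$$G^{(j)}_{\alpha\gamma}=\int_{\C^n}p_j\,\psi_\gamma\overline{\psi_\alpha}\,e^{-\pi|u|^2}du .$$
Their entries are smooth in $x$ and independent of $N$, and $G^{(0)}=I$. The rotations $u\mapsto e^{\sqrt{-1}\theta}u$ show that a monomial $u^a\bar u^b$ of $p_j$ contributes only if $|a|+|\gamma|=|b|+|\alpha|$. Hence
\begin{equation}\label{BAND}
G^{(j)}_{\alpha\gamma}=0\quad\mbox{unless}\quad|\gamma|\le|\alpha|+3j\ \mbox{ and }\ j+|\alpha|+|\gamma|\mbox{ is even}.
\end{equation}

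\begin{prop}\label{LOCAL}
For $s\in H^0(M,L^{\otimes N})$ and every $m$,
$$\langle s,\sigma_\alpha\rangle=\sum_{j<m}\ep^j\sum_\gamma G^{(j)}_{\alpha\gamma}\,c_\gamma(s)+O(\ep^m)\|s\| .$$
\end{prop}

\noindent{\bf Proof}: Insert Proposition \ref{WEIGHT} into $\langle s,\sigma_\alpha\rangle=\int\hat s\,\overline{\psi_\alpha}\,\chi(\ep u)\,W\,du$. The remainder contributes at most
$$C\ep^m\int_{|\ep u|\le r}\big(|\hat s|\,e^{-2|u|^2}\big)\,(1+|u|)^{3m+|\alpha|}e^{-|u|^2}du,$$
which is $O(\ep^m)\|s\|$ by the Cauchy--Schwarz inequality and (\ref{NORM}). The Taylor series of $\hat s$ converges uniformly on the support of $\chi(\ep u)$, so $p_j$ contributes
$$\ep^j\sum_\gamma c_\gamma(s)\int p_j\,\psi_\gamma\overline{\psi_\alpha}\,\chi(\ep u)\,e^{-\pi|u|^2}du .$$
Since $\chi$ is radial, rotation again removes all terms with $|\gamma|>|\alpha|+3j$. Each of the finitely many remaining integrals equals $G^{(j)}_{\alpha\gamma}+O(\ep^\infty)$, because $\chi(\ep u)=1$ for $|u|\le r/(2\ep)$. Finally $c_\gamma(s)=O(\|s\|)$ by Proposition \ref{CAUCHY}. \qed

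\medskip

The global fact rests on H\"ormander's estimate, which is the one result we quote.

\begin{theo}[\cite{H}; {\cite[Ch.~VIII, Theorem 6.1]{D}}]\label{HORM}
Let $E$ be a hermitian holomorphic line bundle on a compact K\"ahler manifold $(M,\omega)$, whose Chern curvature satisfies $\sqrt{-1}\,\Theta(E)\ge\omega$. For every $\dbar$-closed $E$-valued $(n,1)$-form $\eta$ in $L^2$ there is an $E$-valued $(n,0)$-form $\tau$ with $\dbar\tau=\eta$ and $\|\tau\|\le\|\eta\|$.
\end{theo}

Take $E=L^{\otimes N}\otimes\Lambda^nT^{1,0}M$. Its curvature is $2\pi N\omega$ plus a fixed form, so the hypothesis holds for $N\ge N_0$. The $E$-valued $(n,q)$-forms are the $L^{\otimes N}$-valued $(0,q)$-forms. If $\sigma$ is a smooth section of $L^{\otimes N}$ and $\eta=\dbar\sigma$, then $\sigma-\tau$ is holomorphic. The holomorphic section nearest to $\sigma$ is its orthogonal projection $\Pi_N\sigma=\sum_i\langle\sigma,S_i\rangle S_i$. Therefore
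\begin{equation}\label{GAP}
\|\sigma-\Pi_N\sigma\|\le C\|\dbar\sigma\|\qquad(N\ge N_0).
\end{equation}
We assume $N\ge N_0$ from now on, since finitely many values of $N$ affect only the constants in Theorem \ref{MAIN}.

\begin{prop}\label{GLOBAL}
$c_\beta(\Pi_N\sigma_\alpha)=\delta_{\alpha\beta}+O(\ep^\infty)$.
\end{prop}

\noindent{\bf Proof}: The form $\dbar\sigma_\alpha=N^{n/2}\psi_\alpha(w/\ep)\,\dbar\chi\otimes e_x^{\otimes N}$ is supported in $r/2\le|w|\le r$. There $e^{-N\phi_x}\le e^{-3Nr^2/4}$, so (\ref{GAP}) gives $\|\sigma_\alpha-\Pi_N\sigma_\alpha\|=O(\ep^\infty)$. This difference is holomorphic in $|w|<r/2$, so by Proposition \ref{CAUCHY} each of its Taylor coefficients is $O(\ep^\infty)$. Since $c_\beta(\sigma_\alpha)=\delta_{\alpha\beta}$, the result follows. \qed

\section{Proofs of the theorem and its corollaries}

Consider the holomorphic section $s_\beta=\sum_i\overline{c_\beta(S_i)}\,S_i$. Directly from the definitions,
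$$c_\gamma(s_\beta)=K_{\gamma\beta},\qquad\|s_\beta\|^2=K_{\beta\beta},\qquad\langle s_\beta,\sigma_\alpha\rangle=\overline{c_\beta(\Pi_N\sigma_\alpha)} .$$
By Proposition \ref{CAUCHY} the norm is $O(1)$. By Proposition \ref{GLOBAL} the inner product is $\delta_{\alpha\beta}+O(\ep^\infty)$. So Proposition \ref{LOCAL}, applied to $s=s_\beta$, says that for every $m$
\begin{equation}\label{KEY}
K=I-\sum_{j=1}^{m}\ep^j\,G^{(j)}K+O(\ep^{m+1}).
\end{equation}
Matrix estimates are meant entry by entry, with no uniformity in the indices. By (\ref{BAND}), each entry of $G^{(j)}K$ is a finite sum.

\subsection{Proof of Theorem \ref{MAIN}}

{\it The expansion.} Define matrices, with entries smooth in $x$ and independent of $N$, by
\begin{equation}\label{REC}
K^{(0)}=I,\qquad K^{(l)}=-\sum_{j=1}^lG^{(j)}K^{(l-j)}\quad(l\ge1).
\end{equation}
We claim that for every $m\ge0$
\begin{equation}\label{EXP}
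K=\sum_{l<m}\ep^lK^{(l)}+O(\ep^m).
\end{equation}
For $m=0$ this is Proposition \ref{CAUCHY}. Assume it for some $m$ and for all entries, and substitute it in the right side of (\ref{KEY}). Each entry there involves finitely many entries of $K$, each multiplied by at least one factor $\ep$. The error is therefore $O(\ep^{m+1})$, and collecting powers of $\ep$ by means of (\ref{REC}) gives (\ref{EXP}) for $m+1$.

By (\ref{BAND}), (\ref{REC}) and induction, $K^{(l)}_{\alpha\beta}=0$ unless $l+|\alpha|+|\beta|$ is even. Put $a_j=K^{(2j)}_{00}$ and $b_N=N^{-n}B_N$. Then $a_j$ is smooth, $a_0=1$, and the corner entry of (\ref{EXP}) with $m=2R$ reads
\begin{equation}\label{CZERO}
b_N=\sum_{j<R}a_jN^{-j}+O(N^{-R})\qquad\mbox{uniformly on }U.
\end{equation}
The coefficients of an asymptotic expansion are unique, so the $a_j$ obtained on different balls agree on overlaps. This proves the case $k=0$.

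\medskip

{\it The derivatives.} Let $D$ be a partial derivative of order $k$ in the real coordinates of $U$. Keep $x$ fixed and take the derivatives of order $k$ of (\ref{JET}) in $u$ at $u=0$. The derivatives of $\Phi$ at $0$ of order $i$ vanish for $i<2$, and for $i\ge2$ they are $\ep^{i-2}$ times smooth functions of $x$. Since $A_x$ is invertible, $\ep^kDb_N(x)$ is thus a linear combination of the $K_{\alpha\beta}$ with $|\alpha|+|\beta|\le k$, whose coefficients are polynomial in $\ep$ and smooth in $x$. By (\ref{EXP}) there are smooth functions $f_{D,l}$, zero for $l<-k$, such that for every $m$
\begin{equation}\label{DER}
Db_N=\sum_{l<m}\ep^lf_{D,l}+O(\ep^m)\qquad\mbox{uniformly on }U.
\end{equation}

It remains to identify the coefficients. Let $t$ be one of the real coordinates and let $D'=\partial_tD$. On a segment $[x,y]\subset U$ parallel to the $t$-axis,
$$Db_N(y)-Db_N(x)=\int_x^yD'b_N\,dt .$$
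Insert (\ref{DER}) on both sides and compare powers of $\ep$. This gives $f_{D,l}(y)-f_{D,l}(x)=\int_x^yf_{D',l}\,dt$, that is, $f_{D',l}=\partial_tf_{D,l}$. Starting from (\ref{CZERO}), induction on $k$ shows that $f_{D,2j}=Da_j$ for $j\ge0$ and that all other $f_{D,l}$ vanish. Hence (\ref{DER}) with $m=2R$ becomes
$$D\Big(b_N-\sum_{j<R}a_jN^{-j}\Big)=O(N^{-R})\qquad\mbox{uniformly on }U.$$
Multiplying by $N^n$ and covering $M$ by finitely many balls completes the proof. \qed

\medskip

The recursion (\ref{REC}) also computes the coefficients. For instance $a_1=(G^{(1)}G^{(1)}-G^{(2)})_{00}$. For $O(1)\to\C{\bf P}^1$ one has $W=(1+\pi|u|^2/N)^{-N-2}$, so $p_1=0$ and $p_2=\frac12\pi^2|u|^4-2\pi|u|^2$. Then $a_1=-G^{(2)}_{00}=1$, in agreement with $B_N=N+1$.

\subsection{Proof of Corollary \ref{DIST}}

Replace $v_x(w)$ by $J(x+A_xw)\,v_x(w)$. This changes the constants in (\ref{PINCH}) and (\ref{NORM}), and gives $p_0=J(x)$ and $G^{(0)}=J(x)I$. The estimate (\ref{GAP}) persists, since its left side is the distance from $\sigma$ to $H^0(M,L^{\otimes N})$ and the two $L^2$ norms are equivalent uniformly in $N$. Thus (\ref{KEY}) holds with $J(x)K$ on the left. After division by $J(x)$ the proof proceeds as before, with $K^{(0)}=J(x)^{-1}I$. Finally $h_{FS,N}=h_N/B_N$ by the definition of the metric on $O(1)$. \qed

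\subsection{Proof of Corollary \ref{TIAN}}

Write $S_i=g_i\,e_L^{\otimes N}$. Then $\sum_i|g_i|^2=e^{N\varphi}B_N$ and $\iota_N^*\omega_{FS}=\frac{\sqrt{-1}}{2\pi}\partial\dbar\log\sum_i|g_i|^2$, so
$$\frac1N\iota_N^*\omega_{FS}-\omega=\frac{\sqrt{-1}}{2\pi N}\,\partial\dbar\log(N^{-n}B_N).$$
By Theorem \ref{MAIN}, $N^{-n}B_N=1+O(N^{-1})$ in $C^{k+2}$. The right side is therefore $O(N^{-2})$ in $C^k$. \qed

\end{document}
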